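\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\Rinf}{\mathbb R_\infty}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tc}{tc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introrestrict}{Theorem \ref{thm:restrict}}
\newtheorem*{introfacets}{Corollary \ref{cor:facets}}
\newtheorem*{introbijection}{Theorem \ref{thm:bijection}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Stiefel tropical linear spaces via fractional matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

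\begin{abstract}
Fink and Rinc\'on proved that the matroid subdivision induced by the tropical
maximal minors of a matrix is the restriction of a mixed subdivision to the
hypersimplex. We derive this from a single identity between lifted polyhedra,
using only the fact that a fractional matching is an average of matchings.
The same fact gives a short proof of their bijection between combinatorial
types of Stiefel tropical linear spaces and coherent matching multifields on
a support set. Both proofs are self-contained.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a $d\times n$ matrix over $\Rinf=\R\cup\{\infty\}$, where
$1\le d\le n$, having at least one finite tropical maximal minor. The vector
$\pi(A)$ of these minors defines the \emph{Stiefel tropical linear space}
$L(A)$ of Fink and Rinc\'on \cite{FR}, whose combinatorial type is recorded
by a regular matroid subdivision $\mc D(A)$ \cite{Speyer}. The columns and the
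rows of $A$ also define tropical hyperplane arrangements $\mc H(A)$ and
$\mc H(A^{\rm t})$, and the latter is dual to a mixed subdivision
$\mc M(A^{\rm t})$ of a sum of simplices. The main theorem of \cite{FR}
compares the two subdivisions. In Section~\ref{sec:restriction} we give a
short proof of it, for arbitrary supports and with no genericity assumption.

\begin{introrestrict}
The subdivision $\mc D(A)$ is the restriction of $\mc M(A^{\rm t})$ to the
hypersimplex $\Delta_{d,n}$. That is, its cells are exactly the sets
$Q\cap F$, where $Q$ is a cell of $\mc M(A^{\rm t})$ and $F$ is a face of
$\Delta_{d,n}$.
\end{introrestrict}

\begin{introfacets}
If $\tau$ is a maximal covector of $\mc H(A)$, then the transversal matroid
polytope $\Gamma_{M(\tau)}$ is a cell of $\mc D(A)$. The facets of $\mc D(A)$
are the inclusion-maximal polytopes of this form.
\end{introfacets}

The original proof \cite[Sections 5.1 and 5.2]{FR} treats one cell at a time.
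It identifies a transversal matroid polytope with a truncated sum of simplices
by comparing inequality descriptions. This calls on Hall's theorem, Edmonds'
description of matroid polytopes, the rank formula for transversal matroids,
and Postnikov's inequalities for sums of simplices. A computation of weights
and a covering argument then match up the cells. We instead show that the
lifted polyhedron defining $\mc D(A)$ is a truncation of the one defining
$\mc M(A^{\rm t})$, which treats all cells at once. None of the four results
just listed is needed. The only input is the rectangular form of Birkhoff's
theorem \cite{Birkhoff}, whose one-paragraph proof is included in
Section~\ref{sec:background}.

In Section~\ref{sec:multifields} we apply the same tool to the other theorem
announced in the introduction of \cite{FR}. It concerns the matching
multifield $\Lambda(A)$, which lists the terms attaining each tropical maximal
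minor.

\begin{introbijection}
Fix a support set $\Sigma$, and let $A$ range over the matrices with
support~$\Sigma$. Then $\mc D(A)\mapsto\Lambda(A)$ is a well-defined bijection
from the combinatorial types of the spaces $L(A)$ to the coherent matching
multifields supported on~$\Sigma$. The combinatorial type of $\mc H(A)$
determines both objects, but they need not determine it.
\end{introbijection}

Here we keep two ideas of Fink and Rinc\'on: a spanning tree in which no row
is a leaf, and a motion in the direction of the support of a row. What changes
is the work needed to use them. We obtain the tree from the support of a
fractional matching, and we need it only for facets. This replaces the ear
decomposition of \cite[Lemma 2.8]{FR} and the tropical eigenvector argument of
\cite[Proposition 5.9]{FR}. The motion is controlled by one exchange along an
alternating path, which replaces the analysis of walks in dual complexes in
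\cite[Proposition 5.11]{FR}.

Matrices containing a tropical identity matrix as a maximal submatrix were
studied earlier in \cite{HJS,Rincon}. Since then, Joswig and Loho \cite{JL}
have described covectors through minimal matchings, Celaya, Loho and Yuen
\cite{CLY} have worked with the transversal matroid subdivisions coming from
arbitrary triangulations of a product of simplices, and Fink and Olarte
\cite{FO} have proved a converse to Corollary~\ref{cor:facets}, which they
quote from \cite{FR}. We know of no earlier proofs of the two theorems in full
generality besides the original ones. Our techniques are classical in
optimization. Relaxing matchings to fractional matchings underlies the
assignment game \cite{SS}, and identity \eqref{eq:lift} below is in the spirit
of the convex extension theory of M-convex functions \cite{Murota}. Potentials
on a spanning tree come from the transportation problem \cite{Dantzig}, and
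exchange along alternating paths is the standard tool for transversal
matroids \cite{EF}.

\subsection{Conventions}
For $J\subseteq[n]$ we write $e_J=\sum_{j\in J}e_j$, and we put
$\Delta_{d,n}=\{z\in[0,1]^n:\sum_j z_j=d\}$. Let
$\rho=\{0\}\times\R_{\ge0}\subseteq\R^n\times\R$ be the upward ray. A
\emph{lifted polyhedron} is the sum of a polytope and $\rho$. The projections
to $\R^n$ of its bounded faces, including the empty one, are the \emph{cells}
of a regular subdivision. The maximal cells are called \emph{facets}. A vector
$y\in\R^n$ \emph{selects} the cell below the face on which
$(z,h)\mapsto h-y\cdot z$ is minimized, and every nonempty cell is selected by
some $y$. If $y$ selects $N$ and $|\varepsilon|$ is small, then
$y-\varepsilon v$ selects the face of $N$ on which $\varepsilon v\cdot z$ is
minimized.

\section{Matchings and tropical matrices}\label{sec:background}

In this section we prove the one fact about matchings on which the paper
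rests, and then define the objects attached to $A$.

\subsection{Fractional matchings}
We view a set $G\subseteq[d]\times[n]$ as a bipartite graph whose vertices are
all the \emph{rows} $i\in[d]$ and all the \emph{columns} $j\in[n]$, and we
write $J_i(G)$ for the set of neighbours of row~$i$. A \emph{matching} is an
injection $\lambda:[d]\to[n]$, identified with its graph and with its zero-one
matrix. It is a matching \emph{on} its image, and it \emph{avoids} the other
columns.

Let $R_G$ be the set of nonnegative real $d\times n$ matrices that vanish
outside $G$ and have all row sums equal to $1$. Let $c(X)\in\R^n$ be the
vector of column sums of $X$. We associate two polytopes to $G$:
\begin{align*}
P_G&=c(R_G)=\sum_{i\in[d]}\conv\{e_j:j\in J_i(G)\},\\
\Gamma_{M(G)}&=\conv\{c(\lambda):\lambda\subseteq G\text{ is a matching}\}.
\end{align*}
The second is the polytope of the transversal matroid $M(G)$, and is empty if
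$G$ contains no matching. A \emph{fractional matching} in $G$ is a matrix
$X\in R_G$ whose column sums are at most $1$, or equivalently, for which
$c(X)\in\Delta_{d,n}$.

\begin{lemma}[Birkhoff]\label{lem:birkhoff}
The fractional matchings in $G$ are the convex combinations of the matchings
in $G$. In particular, $P_G\cap\Delta_{d,n}=\Gamma_{M(G)}$.
\end{lemma}

\begin{proof}
The fractional matchings form a polytope whose integer points are the
matchings. Let $X$ be a non-integer point of it, and consider the graph of the
entries of $X$ lying strictly between $0$ and $1$. No row is a leaf of this
graph, so it contains either a cycle or a path between two leaves that are
columns. Such a column has just one nonzero entry, so its sum is less
than~$1$. Add $\varepsilon$ and $-\varepsilon$ alternately along the cycle or
path. No row or column sum changes, except at the ends of the path. We thus get
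a fractional matching for all small $\varepsilon$ of either sign, so $X$ is
not a vertex. This proves the first claim, and applying $c$ gives the second.
\end{proof}

\subsection{Subdivisions and covectors}
From now on $A=(a_{ij})\in\Rinf^{d\times n}$ is a matrix whose \emph{support}
$\Sigma=\{(i,j):a_{ij}\ne\infty\}$ contains a matching. All matchings are taken
in $\Sigma$, and we abbreviate $J_i=J_i(\Sigma)$. For $X\in R_\Sigma$ let
$\langle A,X\rangle=\sum_{(i,j)\in\Sigma}a_{ij}X_{ij}$. The tropical maximal
minor on a $d$-set $B$ of columns is
\[
\pi(A)_B=\min\{\langle A,\lambda\rangle:\lambda\text{ is a matching on }B\},
\]
and $\Lambda(A)$ is the set of matchings that attain this minimum for their
own column set.

The subdivisions $\mc D(A)$ of $\Gamma_{M(\Sigma)}$ and $\mc M(A^{\rm t})$ of
$P_\Sigma$ are defined, respectively, by the lifted polyhedra
\begin{align*}
\widehat\Gamma&=\conv\{(e_B,\pi(A)_B):\pi(A)_B\ne\infty\}+\rho,\\
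\widehat P&=\sum_{i\in[d]}\conv\{(e_j,a_{ij}):j\in J_i\}+\rho
 =\{(c(X),\langle A,X\rangle):X\in R_\Sigma\}+\rho.
\end{align*}
As in \cite[Section 3.1]{FR}, we identify the \emph{combinatorial type} of
$L(A)$ with $\mc D(A)$.

To describe the cells selected by $y\in\R^n$, put
\begin{align*}
w_y(X)&=\langle A,X\rangle-y\cdot c(X)=\sum_{(i,j)\in\Sigma}(a_{ij}-y_j)X_{ij},\\
G_A(y)&=\big\{(i,j)\in\Sigma:a_{ij}-y_j=\min_k\,(a_{ik}-y_k)\big\}.
\end{align*}
Minimizing row by row, we see that the minimizers of $w_y$ on $R_\Sigma$ form
$R_{G_A(y)}$. So $y$ selects the cell $P_{G_A(y)}$ of $\mc M(A^{\rm t})$. The
graph $G_A(y)$ is the transposed covector of the point $-y$ in
$\mc H(A^{\rm t})$, and this is the duality between the arrangement and the
mixed subdivision.

Call a matching \emph{$y$-optimal} if it minimizes $w_y$ among all matchings.
The cell of $\mc D(A)$ selected by $y$ is
\[
N_A(y)=\conv\{c(\lambda):\lambda\text{ is $y$-optimal}\}.
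\]
Two observations follow directly from these descriptions.
\begin{enumerate}
\item[(O1)] A matching $\lambda$ is $y$-optimal if and only if
$\lambda\in\Lambda(A)$ and $c(\lambda)\in N_A(y)$.
\item[(O2)] If $G=G_A(y)$ contains a matching, then the $y$-optimal matchings
are exactly the matchings in $G$. In particular they lie in $\Lambda(A)$, and
$N_A(y)=\Gamma_{M(G)}$.
\end{enumerate}

Finally, the \emph{covectors} of $\mc H(A)$ are the graphs
\[
\tc(x)=\big\{(i,j)\in\Sigma:x_i+a_{ij}=\min_k\,(x_k+a_{kj})\big\},
\qquad x\in\R^d,
\]
and the set of all of them is the \emph{combinatorial type} of $\mc H(A)$.

\section{Restriction to the hypersimplex}\label{sec:restriction}

We now prove the main theorem and draw two consequences.

\begin{theorem}[{\cite[Theorem 5.3 and Remark 5.4]{FR}}]\label{thm:restrict}
The subdivision $\mc D(A)$ is the restriction of $\mc M(A^{\rm t})$ to the
hypersimplex $\Delta_{d,n}$. That is, its cells are exactly the sets
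$Q\cap F$, where $Q$ is a cell of $\mc M(A^{\rm t})$ and $F$ is a face of
$\Delta_{d,n}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:birkhoff},
\begin{equation}\label{eq:lift}
\begin{aligned}
\widehat P\cap(\Delta_{d,n}\times\R)
&=\{(c(X),\langle A,X\rangle):X\text{ is a fractional matching in }\Sigma\}+\rho\\
&=\conv\{(c(\lambda),\langle A,\lambda\rangle):\lambda\text{ is a matching in }\Sigma\}+\rho\\
&=\widehat\Gamma.
\end{aligned}
\end{equation}
The last equality holds because $(e_B,\pi(A)_B)$ is the lowest of the points
$(c(\lambda),\langle A,\lambda\rangle)$ lying over $e_B$.

A face of a polyhedron is obtained by turning some defining inequalities into
equations. Hence the faces of the intersection \eqref{eq:lift} are the sets
$\widehat Q\cap(F\times\R)$, with $\widehat Q$ a face of $\widehat P$ and $F$ a
face of $\Delta_{d,n}$. An unbounded face of $\widehat P$ is closed under
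adding $\rho$, so a nonempty set of this form is bounded exactly when
$\widehat Q$ is. Projecting to $\R^n$ gives the theorem.
\end{proof}

\begin{corollary}[{\cite[Corollary 5.6]{FR}}]\label{cor:facets}
If $\tau$ is a maximal covector of $\mc H(A)$, then the transversal matroid
polytope $\Gamma_{M(\tau)}$ is a cell of $\mc D(A)$. The facets of $\mc D(A)$
are the inclusion-maximal polytopes of this form.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:restrict} and Lemma~\ref{lem:birkhoff}, the polytopes
$P_G\cap\Delta_{d,n}=\Gamma_{M(G)}$ with $G=G_A(y)$ are cells of $\mc D(A)$,
and every cell lies in one of them. They grow with $G$, so it suffices to check
that the graphs $G_A(y)$ and the graphs $\tc(x)$ have the same maximal members.
Given $y$, the choice $x_i=\max_{j\in J_i}(y_j-a_{ij})$ yields
$G_A(y)\subseteq\tc(x)$. Given $x$, the choice $y_j=\min_i(x_i+a_{ij})$, with
$y_j$ arbitrary if column $j$ has no finite entry, yields
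$\tc(x)\subseteq G_A(y)$.
\end{proof}

\begin{remark}
The word ``inclusion-maximal'', left implicit in \cite{FR}, is needed. If $A$
has rows $(0,0,0)$ and $(0,1,2)$, then $\tc(0)$ is a maximal covector whose
polytope is only an edge of the triangle $\Delta_{2,3}$.
\end{remark}

\begin{corollary}[{\cite[Theorem 4.4]{FR}}]\label{cor:multifield}
The set $\Lambda(A)$ consists of the matchings contained in maximal covectors
of $\mc H(A)$.
\end{corollary}

\begin{proof}
We have just seen that a maximal covector has the form $G_A(y)$, so its
matchings lie in $\Lambda(A)$ by (O2). Conversely, let $\lambda\in\Lambda(A)$.
By Corollary~\ref{cor:facets}, $c(\lambda)\in\Gamma_{M(\tau)}$ for some maximal
covector $\tau=G_A(y)$. This polytope is $N_A(y)$ by (O2). So $\lambda$ is
$y$-optimal by (O1), and $\lambda\subseteq\tau$ by (O2).
\end{proof}

\section{Matroid subdivisions and matching multifields}\label{sec:multifields}

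In this section we show that, on a support set, $\mc D(A)$ and $\Lambda(A)$
carry the same information.

\begin{definition}[\cite{SZ,FR}]
The graph $\Sigma$ is a \emph{support set} if it contains a matching on every
$d$-subset of $[n]$, and $|J_i|=n-d+1$ for all $i$. A \emph{coherent matching
multifield} is a set of the form $\Lambda(C)$, where $C\in\Rinf^{d\times n}$
has all its tropical maximal minors finite. It is \emph{supported on} $\Sigma$
if its matchings lie in $\Sigma$.
\end{definition}

\begin{theorem}[{\cite[Theorems 4.4 and 5.8, Example 4.7]{FR}}]\label{thm:bijection}
Fix a support set $\Sigma$, and let $A$ range over the matrices with
support~$\Sigma$. Then $\mc D(A)\mapsto\Lambda(A)$ is a well-defined bijection
from the combinatorial types of the spaces $L(A)$ to the coherent matching
multifields supported on~$\Sigma$. The combinatorial type of $\mc H(A)$
determines both objects, but they need not determine it.
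\end{theorem}

Proposition~\ref{prop:LtoD} shows that the map is well defined, and
Proposition~\ref{prop:DtoL} that it is injective. If $d=n$, a support set is a
single matching and both sides of the bijection have one element. So we assume
throughout this section that
\[
d<n\qquad\text{and}\qquad\dim\Gamma_{M(\Sigma)}=n-1.
\]
The second condition holds for support sets, where
$\Gamma_{M(\Sigma)}=\Delta_{d,n}$. We denote by $A'=(a'_{ij})$ a second matrix
with support $\Sigma$.

\subsection{The graph of a cell}
For a nonempty cell $N$ of $\mc D(A)$, let $K_A(N)$ be the union of the
matchings $\lambda\in\Lambda(A)$ with $c(\lambda)\in N$. By (O1), this is the
union of the $y$-optimal matchings for any $y$ selecting $N$. A column $k$ is a
\emph{coloop} of $N$ if $z_k=1$ for all $z\in N$, that is, if no $y$-optimal
matching avoids $k$.

\begin{lemma}\label{lem:row}
If $N=N_A(y)$ has no coloop in $J_i$, then $J_i(K_A(N))=J_i(G_A(y))$.
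\end{lemma}

\begin{proof}
Let $k\in J_i(G_A(y))$, and choose a $y$-optimal matching $\mu$ avoiding $k$.
Rematching $i$ to $k$ in $\mu$ does not increase $w_y$, so $k\in J_i(K_A(N))$.

For the other inclusion keep such $k$ and $\mu$, let $\lambda$ be any
$y$-optimal matching, and put $j=\lambda(i)$. By Lemma~\ref{lem:birkhoff},
$\frac12(\lambda+\mu)$ minimizes $w_y$ among fractional matchings. Its $k$th
column sum is at most $\frac12$, so it remains a fractional matching when we
move $\frac12$ from entry $(i,j)$ to entry $(i,k)$. Therefore
$a_{ij}-y_j\le a_{ik}-y_k$, and $j\in J_i(G_A(y))$.
\end{proof}

A facet has dimension $n-1$, so it has no coloops. Lemma~\ref{lem:row} and (O2)
thus give
\begin{equation}\label{eq:facet}
K_A(N)=G_A(y)\quad\text{and}\quad N=\Gamma_{M(G_A(y))}
\qquad\text{for every facet }N=N_A(y).
\end{equation}

\subsection{From the multifield to the subdivision}

\begin{proposition}\label{prop:LtoD}
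If $\Lambda(A)=\Lambda(A')$, then $\mc D(A)=\mc D(A')$.
\end{proposition}

\begin{proof}
Let $N=N_A(y)$ be a facet and put $G=G_A(y)$, so that $N=\Gamma_{M(G)}$. We
will find $y'$ with $G_{A'}(y')=G$. Then $N$ is a cell of $\mc D(A')$ by (O2),
and the proposition follows by symmetry.

The graph $G$ is connected. Otherwise, as every row has a neighbour, the
columns of a component would form a nonempty proper set $J\subset[n]$. The
function $e_J\cdot z$ would be constant on $N$, contradicting $\dim N=n-1$.

Take $z\in N$ with all $z_j<1$, and choose $X\in R_G$ of minimal support
subject to $c(X)=z$. The support of $X$ has no cycle, since adding and
subtracting a suitable amount alternately around a cycle would remove an edge.
Each row meets at least two of its edges, since $X_{ij}\le z_j<1$. Extending
the support of $X$ to a spanning tree of $G$, we obtain a tree $T$ in which no
row is a leaf.

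Put $x_i=\min_j(a_{ij}-y_j)$, and use the fact that $T$ is a tree to choose
$x'\in\R^d$ and $y'\in\R^n$ with $a'_{ij}=x'_i+y'_j$ on $T$. Then
\[
b_{ij}=a_{ij}-x_i-y_j\qquad\text{and}\qquad b'_{ij}=a'_{ij}-x'_i-y'_j
\]
both vanish on $T$, and $G$ is the zero set of $b$.

Let $(i,j)\in\Sigma\setminus T$. Root $T$ at column $j$, and match each row
other than $i$ to one of its children, choosing the child that leads to $i$ if
there is one. Together with $(i,j)$, these edges form a matching $\mu$. It
contains every second edge of the unique cycle in $T\cup\{(i,j)\}$, so
switching along this cycle gives a matching $\lambda\subseteq T$ on the same
columns. Consequently
\[
b_{ij}=\langle A,\mu\rangle-\langle A,\lambda\rangle
\qquad\text{and}\qquad
b'_{ij}=\langle A',\mu\rangle-\langle A',\lambda\rangle.
\]
By (O2), $\lambda$ lies in $\Lambda(A)=\Lambda(A')$. So both numbers are
nonnegative, and each is zero exactly when $\mu$ lies in this set too. Thus
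$b'$ is nonnegative on $\Sigma$ with zero set $G$. Since $G$ meets every row,
this says that $G_{A'}(y')=G$.
\end{proof}

\subsection{From the subdivision to the multifield}

\begin{proposition}\label{prop:DtoL}
If $\Sigma$ is a support set and $\mc D(A)=\mc D(A')$, then
$\Lambda(A)=\Lambda(A')$.
\end{proposition}

\begin{proof}
Every matching in $\Lambda(A)$ lies in $K_A(N)$ for some facet $N$. Conversely,
every matching in such a graph belongs to $\Lambda(A)$, by \eqref{eq:facet} and
(O2). So it suffices to fix a facet $N=N_A(y)$ and a row $i$, and to show that
$J_i(K_A(N))=J_i(K_{A'}(N))$.

Write $J=J_i$. For $t\ge0$ put $y_t=y-te_J$, which adds a charge of $t$ to
$w_y(\lambda)$ for each column of $J$ that $\lambda$ uses. Let
\[
N_t=N_A(y_t),\qquad S_t=J_i(K_A(N_t)),\qquad S'_t=J_i(K_{A'}(N_t)).
\]
We will prove that $S_t$ and $S'_t$ do not depend on $t$, and that they agree
for large $t$.

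First, no $k\in J$ is a coloop of $N_t$. Indeed, suppose that a $y_t$-optimal
matching $\lambda$ uses $k$. Since $N$ is a facet, some $y$-optimal matching
$\mu$ avoids $k$. The component of $k$ in the symmetric difference of $\lambda$
and $\mu$ is a path ending at a column $\ell$ that $\lambda$ avoids. Exchanging
the edges of $\lambda$ and $\mu$ along this path gives matchings $\lambda^*$
and $\mu^*$ with
\[
w_y(\lambda^*)+w_y(\mu^*)=w_y(\lambda)+w_y(\mu).
\]
As $\mu$ is $y$-optimal, $w_y(\lambda^*)\le w_y(\lambda)$. Moreover $\lambda^*$
uses $\ell$ in place of $k\in J$, so it is charged no more than $\lambda$.
Hence $\lambda^*$ is $y_t$-optimal and avoids $k$.

Next, fix $t$ and choose $y'$ with $N_{A'}(y')=N_t$. For small $|\varepsilon|$
with $t+\varepsilon\ge0$, the cells $N_{t+\varepsilon}$ and
$N_{A'}(y'-\varepsilon e_J)$ coincide, as both are the face of $N_t$ minimizing
$\varepsilon e_J\cdot z$. By the previous paragraph we may apply
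Lemma~\ref{lem:row} to $A'$ at both $N_{t+\varepsilon}$ and $N_t$, obtaining
\[
S'_{t+\varepsilon}=J_i(G_{A'}(y'-\varepsilon e_J))=J_i(G_{A'}(y'))=S'_t.
\]
The middle equality holds because all the finite numbers $a'_{ij}-y'_j$ in row
$i$ are shifted by the same amount. So $S'_t$ is locally constant, and hence
constant, on $[0,\infty)$. Taking $A'=A$ gives the same conclusion for $S_t$.

Finally, every matching uses at least one column of $J$. Some matching uses
exactly one, namely any matching on the $d$-set $([n]\setminus J)\cup\{j\}$
with $j\in J$. For large $t$, therefore, every vertex $e_B$ of $N_t$ satisfies
$|B\cap J|=1$, and every matching on $B$ sends $i$ to the element of $B\cap J$.
Then $S_t$ and $S'_t$ both equal the union of these sets $B\cap J$. We conclude
that $S_0=S'_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
By Propositions~\ref{prop:LtoD} and~\ref{prop:DtoL}, we have
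$\mc D(A)=\mc D(A')$ if and only if $\Lambda(A)=\Lambda(A')$. For surjectivity,
let $\Lambda(C)$ be a coherent matching multifield supported on $\Sigma$. An
edge $(i,j)\in\Sigma$ belongs to every matching in $\Sigma$ on
$([n]\setminus J_i)\cup\{j\}$. So $\Lambda(C)$ uses every edge of $\Sigma$, and
$C$ is finite on $\Sigma$. Replacing the other entries of $C$ by $\infty$ gives
a matrix with support $\Sigma$ and the same multifield.

Corollaries~\ref{cor:facets} and~\ref{cor:multifield} recover $\mc D(A)$ and
$\Lambda(A)$ from the covectors of $\mc H(A)$. Example~\ref{ex:hexagon} shows
that the covectors cannot always be recovered in return.
\end{proof}

\begin{example}[{\cite[Example 4.7]{FR}}]\label{ex:hexagon}
Consider the matrices
\[
A_t=\begin{pmatrix}
\infty&0&0&0&\infty&\infty\\
0&\infty&0&\infty&0&\infty\\
t&0&\infty&\infty&\infty&0\\
0&1&2&\infty&\infty&\infty
\end{pmatrix}.
\]
Each row has three neighbours, and any $r\ge1$ rows have at least $r+2$. By
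Hall's theorem a matching survives the deletion of any two columns, so the
support is a support set. Its only cycle missing row $4$ is a hexagon on the
first three rows and columns. No matching contains three edges of this hexagon,
as row $4$ would be left without a partner. Hence distinct matchings on the
same columns differ in row~$4$, and their weights in $A_0$ differ by at
least~$1$. It follows that $\Lambda(A_0)=\Lambda(A_{1/2})$, and so
$\mc D(A_0)=\mc D(A_{1/2})$.

On the other hand, the covector $\tc(0)$ of $\mc H(A_0)$ contains the hexagon.
No covector of $\mc H(A_{1/2})$ does, because the two alternating halves of the
hexagon have different weights in $A_{1/2}$.
\end{example}

\begin{remark}
Beyond the standing assumptions of this section, Proposition~\ref{prop:DtoL}
uses only that each $J_i$ meets some basis of $M(\Sigma)$ in a single element.
So $\mc D(A)$ and $\Lambda(A)$ determine one another, for fixed $\Sigma$,
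whenever $M(\Sigma)$ is connected and the sets $J_i$ are cocircuits of it. The
matroid need not be uniform.
\end{remark}

\bigskip
\noindent\textbf{Correction.} In the sentence following the statement of
Theorem~\ref{thm:bijection} in Section~\ref{sec:multifields}, the two
references should be interchanged: Proposition~\ref{prop:DtoL} shows that the
map $\mc D(A)\mapsto\Lambda(A)$ is well defined, and
Proposition~\ref{prop:LtoD} that it is injective. No proof is affected.

\end{document}
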